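# A short proof of the logarithmic bound for robust revenue maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannakopoulos, Poças and Tsigonias-Dimitriadis showed that a seller who knows only the means and variances of an additive buyer's values loses, in the worst case, a factor of about ln(1+r²), where r is the largest coefficient of variation. We give a one-page, self-contained proof with the same constants and mechanisms. The lower bounds for one item and for many items come from a single step: look at the point where the buyer's utility minus a multiple of t ln t is largest. The same step determines the ratio up to a constant factor for every vector of means and variances. We also give a short proof of the exact deterministic ratio.

## 1. The theorem

A buyer has additive values $v\in\mathbb R_{\ge0}^m$ for $m$ items. Write $|v|=\sum_jv_j$. A *mechanism* has an allocation $x(v)\in[0,1]^m$ and a payment $\pi(v)\ge0$. Its utility $u(v)=v\cdot x(v)-\pi(v)$ must satisfy, for all $v,v'$,

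$$u(v)\ge0\quad\text{(IR)},\qquad\qquad u(v')\ge u(v)+(v'-v)\cdot x(v)\quad\text{(IC)}.$$

By (IR), $\pi(v)\le|v|$. By (IC), applied in both directions, $u$ is Lipschitz.

The revenue on a random value vector $V$ is $\mathbb E\,\pi(V)$, and $\mathrm{OPT}(V)$ is its supremum over all mechanisms. Call $V$ *admissible* if $\mathbb EV_j=\mu_j>0$ and $\operatorname{Var}V_j\le\sigma_j^2$ for all $j$. In that case $\mathrm{OPT}(V)\le|\mu|$. The robust approximation ratio is

$$\mathrm{APX}(\mu,\sigma)=\inf_{(x,\pi)}\ \sup_{V\text{ admissible}}\frac{\mathrm{OPT}(V)}{\mathbb E\,\pi(V)}.$$

Put $r_j=\sigma_j/\mu_j$ and $r_{\max}=\max_jr_j$. Define $L(r)$ and $\rho=\rho(r)\ge1$ by

$$L(r)=1+\ln(1+r^2),\qquad\qquad \frac{2e^{\rho-1}-1}{\rho^2}=1+r^2.$$

The fraction increases from $1$ to $\infty$ on $[1,\infty)$, since its derivative has the sign of $e^{1-\rho}-(2-\rho)$. So $\rho(r)$ is well defined and increasing.

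The *log-lottery* for one item posts a random price $p$ with density proportional to $b/p-1$ on $[a,b]$, where $\rho=\rho(\sigma/\mu)$, $a=\mu/\rho$ and $b=ae^{\rho-1}$. If $\sigma=0$, it posts $\mu$.

**Main Theorem** ([GPT, Theorems 2–5]).

**(a)** Selling the items separately by log-lotteries achieves ratio at most $\rho(r_{\max})$. For independent values, selling the full bundle by a log-lottery achieves ratio at most $\rho(\bar r)$, where $\bar r=(\sum_j\sigma_j^2)^{1/2}/|\mu|\le r_{\max}$.

**(b)** For one item, $\mathrm{APX}(\mu,\sigma)\ge L(\sigma/\mu)$. For any $m$, any $r_1,\dots,r_m>0$ and any $\varepsilon>0$, there are $\mu,\sigma$ with $\sigma_j/\mu_j=r_j$ and $\mathrm{APX}(\mu,\sigma)\ge L(r_{\max})-\varepsilon$. This holds even if the values must be independent.

**(c)** The bounds match: $\rho(r)/L(r)\to1$ as $r\to\infty$.

## 2. Earlier proofs and what is new

**The lower bound.** The authors of [GPT] describe this as arguably the most technically challenging part of their paper. Their proof has four stages:

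1. Represent single-item mechanisms as price lotteries, by Myerson's characterization.
2. Prove a version of Yao's principle for mixtures of distributions.
3. Design a mixture of two-point laws and compute that it is a truncated equal-revenue law.
4. For $m$ items, average $2^{m-1}$ induced single-item mechanisms, apply a Hart–Nisan revenue decomposition, and split into cases.

The shortest related argument I know is for the classical ratio $1+\ln T$ for one item with value in $[1,T]$ [EM]. Hartline's recent review [H, §2.2] presents it, following Hartline and Roughgarden. It too uses the price-lottery representation and an explicit mixed strategy for the adversary.

**The new proof removes all four stages.** It keeps the two-point laws of [GPT] and finds the bad one directly, as the maximizer of a function of one variable (Lemma 1). It uses only (IR), (IC) and the derivative of $t\ln t$. It needs no payment identity, no integration and no reduction from many items to one.

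The case $m=1$, $z=0$ of Lemma 1 is the classical bound just mentioned, and our test function is the buyer's utility in the optimal lottery for that problem. Looking at the maximum of a difference is the usual device behind comparison principles for differential equations.

**The upper bound.** [GPT] import the solution of the maximin revenue problem by Carrasco et al. [C+]; see also [KM] and the duality treatment in [CHW]. The lottery and the quadratic lower bound on its payment are due to that work. My contribution here is only a choice of unit that makes the direct verification two lines long. Wang, Liu and Zhang [WLZ] give another approximation for the mean–variance ratio, by linear programming.

**Supplements.** Section 3 is the entire proof of the Main Theorem and relies on no cited result. Section 4 proves an extension that I have not found in the literature. Section 5 reproves the deterministic theorem of [GPT].

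## 3. Proof of the Main Theorem

### The lower bound

**Lemma 1.** For every mechanism, all $z,w\in\mathbb R^m_{\ge0}$ and all $T\ge1$, there is $t\in[1,T]$ with

$$\pi(z+tw)\le|z|+\frac{t\,|w|}{1+\ln T}.$$

*Proof.* Put $v_t=z+tw$ and $c=|w|/(1+\ln T)$. Choose $t$ to maximize the continuous function $u(v_t)-ct\ln t$ on $[1,T]$. We claim that

$$u(v_t)\ge ct\ln t\qquad\text{and}\qquad w\cdot x(v_t)\le c(1+\ln t).$$

The first inequality holds because the maximized function is nonnegative at $1$, by (IR). The second holds if $t=T$, because its right side is then $|w|$. If $t<T$, then (IC) and maximality give, for $t<s\le T$,

$$(s-t)\,w\cdot x(v_t)\le u(v_s)-u(v_t)\le c\,(s\ln s-t\ln t).$$

Dividing by $s-t$ and letting $s\downarrow t$ proves the claim. Therefore

$$\pi(v_t)=z\cdot x(v_t)+t\,w\cdot x(v_t)-u(v_t)\le|z|+ct.\qquad\blacksquare$$

*Proof of (b).* Number the items so that $r_1=r_{\max}$. Given a mechanism, take $t$ from Lemma 1 with

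$$w=(\mu_1,0,\dots,0),\qquad z=(0,\mu_2,\dots,\mu_m),\qquad T=1+r_1^2.$$

Let $V=z+tw$ with probability $1/t$, and $V=z$ otherwise. Then $\mathbb EV=\mu$ and $\operatorname{Var}V_1=(t-1)\mu_1^2\le\sigma_1^2$. The other coordinates are constant, so $V$ is admissible and has independent coordinates.

Pricing each item at its only nonzero value earns $|\mu|=\mu_1+|z|$. By the lemma and $\pi(z)\le|z|$, the given mechanism earns at most $|z|+\mu_1/L(r_1)$. Hence

$$\mathrm{APX}(\mu,\sigma)\ge\frac{\mu_1+|z|}{\mu_1/L(r_1)+|z|}.$$

For $m=1$ this equals $L(r_1)$. For general $m$ it tends to $L(r_1)$ as $\mu_2,\dots,\mu_m\to0$, with $\mu_1$ fixed and $\sigma_j=r_j\mu_j$. $\blacksquare$

### The upper bound

**Lemma 2.** On every admissible single-item value $V$, the log-lottery earns at least $a=\mu/\rho$.

*Proof.* The case $\sigma=0$ is trivial. Otherwise choose the unit of money so that $a=1$. Then $\mu=\rho$ and $b=e^{\rho-1}$, so the definition of $\rho$ gives

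$$\mathbb EV=1+\ln b,\qquad \mathbb EV^2\le2b-1.$$

The price density is $(b/p-1)/Z$ on $[1,b]$, where $Z=b\ln b-(b-1)>0$. The expected payment at value $v$ therefore satisfies

$$Z\,\pi(v)=\int_1^b(b-p)\,\mathbf 1_{p\le v}\,dp\ \ge\ \int_1^v(b-p)\,dp=b(v-1)-\frac{v^2-1}2.$$

Indeed, equality holds for $v\in[1,b]$, the right side is negative for $v<1$, and its integrand is negative beyond $b$. Taking expectations gives $Z\,\mathbb E\,\pi(V)\ge b\ln b-(b-1)=Z$. $\blacksquare$

*Proof of (a).* Recall that $\mathrm{OPT}(V)\le|\mu|$. Separate log-lotteries earn at least $\sum_j\mu_j/\rho(r_j)\ge|\mu|/\rho(r_{\max})$.

For independent values, the bundle value $|V|$ has mean $|\mu|$ and variance at most $\sum_j\sigma_j^2$. Its log-lottery thus earns at least $|\mu|/\rho(\bar r)$. Finally, $\bar r\le\sum_j\sigma_j/|\mu|\le r_{\max}$. $\blacksquare$

*Proof of (c).* Parts (a) and (b) with $m=1$ give $L\le\rho$. Taking logarithms in $e^{\rho-1}\le2e^{\rho-1}-1=(1+r^2)\rho^2$, we obtain

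$$\rho-2\ln\rho\le L\le\rho.\tag{1}$$

As $r\to\infty$ we have $\rho\ge L\to\infty$, so $L/\rho\to1$. $\blacksquare$

This completes the proof of the Main Theorem.

*Remark (exact variances).* Part (b) also holds if the variances must equal $\sigma_j^2$, by the perturbation in [GPT, Lemma 5]. Mix each marginal, with weight $\eta$, with a law of the same mean whose variance brings the total to $\sigma_j^2$. The product law $F$ becomes $(1-\theta)F+\theta G$, where $\theta\le m\eta$ and $G$ has mean $\mu$. Since $0\le\pi(v)\le|v|$, every mechanism's revenue changes by at most $m\eta|\mu|$. Now let $\eta\to0$.

## 4. Extension to all means and variances

Part (b) chooses the means. In [GPT, §7] the authors ask how the ratio depends on a given pair $(\mu,\sigma)$. Lemma 1 answers this up to a constant factor, in terms of a weighted harmonic mean.

**Theorem 3.** Let $H=|\mu|\big/\sum_j\bigl(\mu_j/L(r_j)\bigr)$. For all $m$, $\mu$ and $\sigma$,

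$$H/4\le\mathrm{APX}(\mu,\sigma)\le4H.$$

*Proof.* From (1) and $\ln\rho\le\rho/e$ we get $\rho\le L/(1-2/e)\le4L$. So separate log-lotteries earn at least $|\mu|/(4H)$, which proves the upper bound.

For the lower bound, split $\mu=z+\sum_{k\ge1}w_k$ into finitely many vectors with disjoint supports:

- $z$ keeps the coordinates with $\ln(1+r_j^2)<2$;
- $w_k$ keeps those with $2^k\le\ln(1+r_j^2)<2^{k+1}$.

Fix a mechanism and put $T_k=\exp(2^{k-1})$. Lemma 1, applied to $z$, $T_kw_k$ and $T_k$, gives $t_k\in[T_k,T_k^2]$ with

$$\pi(z+t_kw_k)\le|z|+\frac{t_k|w_k|}{1+2^{k-1}}.$$

Since $\sum_k1/t_k\le\sum_{k\ge1}e^{-k}<1$, we may let $V=z+t_kw_k$ with probability $1/t_k$ for each $k$, and $V=z$ otherwise.

Then $\mathbb EV=\mu$. For $j$ in the support of $w_k$ we have $\mathbb EV_j^2=t_k\mu_j^2\le(1+r_j^2)\mu_j^2$, and the remaining coordinates are constant. So $V$ is admissible. Each coordinate has only one nonzero value, so $\mathrm{OPT}(V)=|\mu|$.

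We have $L(r_j)<3$ on the support of $z$, and $L(r_j)<4(1+2^{k-1})$ on the support of $w_k$. Hence

$$\mathbb E\,\pi(V)\le|z|+\sum_k\frac{|w_k|}{1+2^{k-1}}\le4\sum_j\frac{\mu_j}{L(r_j)}=\frac{4|\mu|}{H}.\qquad\blacksquare$$

## 5. The deterministic ratio

A deterministic single-item mechanism is a posted price. The best ratio was found in [GPT, Theorem 1], closing a gap left by Azar and Micali [AM]. That proof combines Cantelli's inequality with the Mallows–Richter inequality, solves the adversary's problem for every price, and then optimizes the price. Other proofs use duality [CHP], or separate extremal bounds on tails and conditional means [EKL].

Below, one pointwise inequality replaces those bounds, and no optimization is needed. The two-point laws and the split into low and high prices follow [GPT]. As there, we use Myerson's theorem [M] that, for one item, $\mathrm{OPT}(V)=\sup_pp\Pr[V\ge p]$.

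**Theorem 4.** Let $r=\sigma/\mu$, and let $R\ge1$ solve $(R-1)^3/(2R-1)^2=r^2$. The best deterministic ratio is exactly $R$, and the price $\mu R/(2R-1)$ attains it. Moreover, $1+4r^2\le R\le2+4r^2$.

*Proof.* Put $k=R-1$. Then $4r^2=4k^3/(2k+1)^2$ lies in $[k-1,k]$, which is the last assertion. The case $r=0$ is trivial, so let $k>0$. Choose the unit of money so that $\mu=2R-1$. Then $\sigma^2=k^3$ and the proposed price is $R$.

*The price $R$ has ratio at most $R$.* For all $v\ge0$,

$$(R^2-R)(v-R^2)\,\mathbf 1_{v\ge R}\le(v-R)(v-R^2).$$

For $v<R$ the right side is positive, and for $v\ge R$ it exceeds the left side by $(v-R^2)^2$. On an admissible $V$, the right side has expectation at most $\sigma^2+(\mu-R)(\mu-R^2)=k^3-k^3=0$. Writing $q=\Pr[V\ge R]$, we get

$$\mathbb E[V\mathbf 1_{V\ge R}]\le R^2q.$$

So every price above $R$ earns at most $R^2q$. It also follows that $2R-1=\mathbb EV\le R(1-q)+R^2q$, that is, $Rq\ge1$. So every other price earns at most $R\le R^2q$. The price $R$ itself earns $Rq$.

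*No price $p$ does better.* If $p=0$ or $p>\mu$, the constant value $\mu$ gives zero revenue. Otherwise take $0<s<p$ and put $d=\mu-s$. Let $V$ equal $y=\mu+k^3/d$ with probability $q=d^2/(d^2+k^3)$, and $s$ otherwise. This law has mean $\mu$ and variance $k^3$, and $p$ earns $pq$.

- If $d\le k$, then $1/q=1+k^3/d^2\ge R$.
- If $d\ge k$, then $y-Rs=(d-k)+k(d-k)^2/d\ge0$.

In both cases $\mathrm{OPT}(V)\ge\max(s,yq)\ge Rsq$, so the ratio is at least $Rs/p$. Let $s\uparrow p$. $\blacksquare$
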